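# SHARP CONDITIONS FOR PATHWISE UNIQUENESS OF DIFFUSIONS DEGENERATING AT THE BOUNDARY

Claude

*Autonomous unpublished manuscript*

DeBlassie [*Ann. Probab.* **32** (2004) 3167–3190] proved pathwise uniqueness for
$$dX_t=[1-|X_t|^2]^{1/2}\gamma(|X_t|)\,dB_t-g(|X_t|)X_t\,dt$$
in the closed unit ball of $\mathbb R^n$, assuming that $\gamma,g$ are Lipschitz and $g(1)/\gamma^2(1)>\sqrt2-1$. We show that $g$ need only be measurable and lie between positive constants, and that $\gamma$ need only have an Osgood modulus of continuity. Osgood's condition is optimal for $n\ge3$. For $n=2$ and Lipschitz $g$, the optimal condition has an extra logarithm. Without rotational symmetry there is a true threshold for the boundary ratio. For square-root diffusions in a smooth bounded set with an $\alpha$-Hölder drift, pathwise uniqueness holds when the ratio is at least $1-\alpha$, and it can fail at every smaller positive value.

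**1. Introduction.** There are two classical ways to prove pathwise uniqueness without a Lipschitz condition. The method of Yamada and Watanabe (1971) allows a square-root diffusion coefficient, but is essentially one-dimensional. The method of Zvonkin (1974) and Veretennikov (1981) allows a rough drift in any dimension, but needs nondegenerate noise. Neither applies directly to

$$dX_t=[1-|X_t|^2]^{1/2}\gamma(|X_t|)\,dB_t-g(|X_t|)X_t\,dt \tag{1.1}$$

in the closed unit ball $E$ of $\mathbb R^n$. Throughout, $n\ge2$.

Swart (2002) treated $\gamma\equiv\sqrt2$ and $g\equiv c\ge1$. DeBlassie (2004) obtained pathwise uniqueness for Lipschitz $\gamma,g$ with $g(1)/\gamma^2(1)>\sqrt2-1$. Larsson and Pulido (2017) added tangential noise to Swart's equation under the same bound. Suresh Kumar (2009) considered a nonradial linear drift strong enough to keep the process off the boundary. For related equations in an orthant, with $C^2$ coefficient functions and a lower bound on the inward drift, see Xiong and Xu (2026).

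Our aim is to find out how rough the coefficients may be. A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ vanishing only at $0$. We say $\gamma$ *has modulus* $\omega$ if $|\gamma(r)-\gamma(r')|\le C\omega(|r-r'|)$ for some $C$.

THEOREM 1.1. *Let $\gamma:[0,1]\to(0,\infty)$ have modulus $\omega$, and let $g$ be a bounded Borel function with $\inf g>0$. Pathwise uniqueness holds for* (1.1) *in each of the following cases:*

(a) $\displaystyle\int_{0+}\frac{dv}{\omega(v)}=\infty$;

(b) *$n=2$, $g$ is Lipschitz and* $\displaystyle\int_{0+}\frac{\log(1/v)}{\omega(v)}\,dv=\infty$.

THEOREM 1.2. *Suppose $n\ge3$ and the integral in* (a) *converges, or $n=2$ and the integral in* (b) *converges. Then there is $\gamma:[0,1]\to(0,\infty)$ with modulus $\omega$ for which pathwise uniqueness fails in* (1.1) *with $g\equiv1$.*

REMARK 1.1. For $\omega(v)=v\log^\beta(1/v)$ near $0$, the exact range is $\beta\le1$ if $n\ge3$, and $\beta\le2$ if $n=2$ (with $g$ Lipschitz). The criteria of Watanabe and Yamada (1971), which do not use radial symmetry, allow $\beta\le\frac12$ in general and $\beta\le1$ for scalar coefficients in the plane; see Swart (2001). They do not cover the degeneracy at $\partial E$.

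We turn to general sets. Let $D\subset\mathbb R^n$ be bounded and open with $C^3$ boundary. Let $h$ be Lipschitz on $\overline D$, positive on $D$, and $C^2$ with Lipschitz second derivatives near $\partial D$. Assume $h=0$ and $\nabla h\neq0$ on $\partial D$. Let $\sigma$ be a Lipschitz $n\times n$ matrix function with $a=\sigma\sigma^*$ positive definite on $\overline D$. Consider

$$dX_t=h(X_t)^{1/2}\sigma(X_t)\,dB_t+b(X_t)\,dt \tag{1.2}$$

in $\overline D$, and put
$$\nu=\frac{2\langle b,\nabla h\rangle}{\langle a\nabla h,\nabla h\rangle}\qquad\text{on }\partial D .$$
For (1.1) this is $g(1)/\gamma^2(1)$.

THEOREM 1.3. *Let $0<\alpha\le1$ and $b\in C^\alpha(\overline D)$, where $\alpha=1$ means Lipschitz. If*
$$\nu\ge1-\alpha\qquad\text{on }\partial D,$$
*then pathwise uniqueness holds for* (1.2), *and there is a strong solution from every starting point.*

THEOREM 1.4. *Let $0<\alpha<1$, and let $\nu$ be a constant with $0<\nu<1-\alpha$. There are functions $g$, smooth in the open ball, equal to $\nu$ on $\partial E$ and arbitrarily close to $\nu$ in $C^\alpha(E)$, for which pathwise uniqueness fails in*

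$$dX_t=[1-|X_t|^2]^{1/2}\,dB_t-g(X_t)X_t\,dt. \tag{1.3}$$

REMARK 1.2. Theorem 1.3 of DeBlassie (2004) requires a Lipschitz drift, a constant $\nu>\sqrt2-1$, and that $\langle b,\nabla h\rangle$ and $\langle a\nabla h,\nabla h\rangle$ be Lipschitz functions of $h$ near $\partial D$. The case $\alpha=1$ above removes the last two conditions, which answers his first two open questions. For $\alpha<1$, Theorem 1.4 shows that a lower bound of his type is unavoidable. Comparison with Theorem 1.1 shows that the obstruction is the dependence of $g$ on the angle.

The idea of adding a normal coordinate to the distance between two solutions is due to Swart and DeBlassie. They add its square, and the good term comes from the drift. We add its absolute value, with a large weight, and then take a square root. The good term now comes from concavity, whatever the size of the drift. The corner of the absolute value is rounded off, in the spirit of Yamada and Watanabe, over a width that moves with the solutions. Rough drifts are handled by transformations of Zvonkin type. In Theorem 1.3 the resulting growth rate is $h(X)^{\alpha-1}$. Its time integral, truncated at height $\varepsilon$, is of order at most $\log(1/\varepsilon)$ when $\nu\ge1-\alpha$.

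Our counterexamples follow the general plan of Barlow (1982): we show that approximate solutions stay apart. Coefficients oscillating on all scales near a boundary appear in Bass and Burdzy (2008), for reflecting Brownian motion.

Section 2 contains the comparison lemma behind both uniqueness theorems. Theorems 1.1–1.4 are proved in Sections 3–6, and Section 7 lists some remaining questions.

**2. A comparison lemma.** Solutions are continuous, adapted and take values in the closed set. Below, $X$ and $\widetilde X$ are solutions driven by the same Brownian motion.

NOTATION. A tilde marks a quantity computed from $\widetilde X$, and $\Delta F=F-\widetilde F$. The symbol $\Delta$ is never the Laplacian. For an Itô process we write
$$dF=\mathsf n(F)\,dB+\mathsf d(F)\,dt .$$
Relations between such coefficients hold almost surely for almost every $t$. Matrices carry the Hilbert–Schmidt norm. The positive constants $c,C$ may change from line to line, and $F\asymp G$ means $cG\le F\le CG$.

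To prove pathwise uniqueness, it suffices to show that
$$T=\inf\{t:X_t\ne\widetilde X_t\}>0\quad\text{a.s.}$$
whenever $X_0=\widetilde X_0$, with random initial values allowed. Indeed, if $\mathbb P(T<\infty)>0$, restarting at $T$ gives a pair that separates at once. By conditioning, we may also confine $X_0$ to one member of a countable Borel cover of the state space.

LEMMA 2.1. *For each $C_1\ge1$ there is $C_2$ with the following property. Let $\tau$ be a bounded stopping time, and let $k\ge0$ be progressively measurable with $\int_0^\tau k\,dt<\infty$. Let $\rho,U,w$ be real Itô processes on $[0,\tau]$ such that $0\le w\le1$ and*

$$|U|\le C_1\rho,\qquad|\mathsf d(U)|\le k\rho, \tag{2.1}$$
$$\mathsf d(\rho^2)\le C_1|\mathsf n(U)|^2+k\rho^2, \tag{2.2}$$
$$\mathsf d(w)\le k,\qquad|\mathsf n(w)|^2\le kw, \tag{2.3}$$
$$w|\mathsf n(U)|^2\le k(U^2+w^2\rho^2). \tag{2.4}$$

*Suppose also that $\rho\ge\varepsilon$ and $|\mathsf n(U)|^2\le C'w$ for some positive constants $\varepsilon,C'$. Then*
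$$\mathbb E\Big[\rho_\tau^{1/2}\exp\Big(-C_2\int_0^\tau k\,dt\Big)\Big]\le C_2\,\mathbb E\rho_0^{1/2}.$$

PROOF. Let $M=96C_1^2$ and $\eta=1/(24C_1M)$. Assume first that $0<w\le2\eta$. Set
$$W=w\rho,\qquad A=(U^2+W^2)^{1/2},\qquad R=\rho+MA,$$
so that $\rho\le R\le3C_1M\rho$. Write $x=|\mathsf n(U)|^2/\rho$ and $y=|\mathsf n(\rho)|^2/\rho$. By (2.2),
$$\mathsf d(\rho)\le C_1x-\tfrac12y+k\rho .$$
The product rule and (2.3) then give
$$\mathsf d(W)\le3k\rho+C_1w(x+y),\qquad|\mathsf n(W)|^2\le2W(k\rho+wy).$$
Condition (2.4) says that $W|\mathsf n(U)|^2\le k\rho A^2$. Hence
$$\mathsf d(A)=\frac{U\mathsf d(U)+W\mathsf d(W)}{A}+\frac{|W\mathsf n(U)-U\mathsf n(W)|^2}{2A^3}\le7k\rho+3C_1w(x+y)$$
and
$$|\mathsf n(A)|^2\ge\tfrac12\Big(1-\frac{W^2}{A^2}\Big)|\mathsf n(U)|^2-|\mathsf n(W)|^2\ge\rho\big(\tfrac12x-3k\rho-2wy\big).$$
Since $|\mathsf n(R)|^2\ge\frac12M^2|\mathsf n(A)|^2-\rho y$, we get
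$$\begin{aligned}
2R^{1/2}\mathsf d(R^{1/2})&\le\mathsf d(R)-\frac{|\mathsf n(R)|^2}{12C_1M\rho}\\
&\le\Big(C_1-\frac M{48C_1}+3C_1Mw\Big)x+\Big(-\frac5{12}+4C_1Mw\Big)y+9Mk\rho .
\end{aligned}$$
The coefficients of $x$ and $y$ are negative, because $C_1Mw\le\frac1{12}$. So $R_t^{1/2}\exp(-5M\int_0^tk\,ds)$ is a nonnegative supermartingale on $[0,\tau]$, and the conclusion holds with the constant $5M$.

In general, take $0<\delta\le\eta$. The hypotheses remain true if $w$ is replaced by $\eta w+\delta$ and $k$ by $k/\eta+k_\delta$, where
$$k_\delta=\frac{\delta|\mathsf n(U)|^2}{U^2+(\eta w+\delta)^2\rho^2}\le\frac{C'\delta w}{\varepsilon^2(\eta w+\delta)^2}.$$
As $\delta\to0$, $k_\delta\to0$ boundedly. Fatou's lemma gives the result with $C_2=5M/\eta$. □

If the coefficients of (1.2) are continuous and $\langle b,\nabla h\rangle\ge0$ on $\partial D$, the generator satisfies the positive maximum principle. Weak solutions therefore exist; see Ethier and Kurtz (1986), Theorem 4.5.4, and DeBlassie (2004), Remark 3.3. In this situation pathwise uniqueness gives strong solutions for all initial values, by the Yamada–Watanabe theorem.

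The counterexamples use the following standard stability property; compare Kaneko and Nakao (1988).

LEMMA 2.2. *Suppose $dX=\Sigma(X)\,dB+b(X)\,dt$ has continuous coefficients on $E$ and pathwise uniqueness holds. Let $X$ be a solution starting at $x$. Let $X^m$ be adapted, right-continuous, $E$-valued processes with*
$$X^m_t=x+R^m_t+\int_0^t\Sigma(X^m_s)\,dB_s+\int_0^tb(X^m_s)\,ds .$$
*If $\sup_{t\le1}|R^m_t|\to0$ in probability, then $\sup_{t\le1}|X^m_t-X_t|\to0$ in probability.*

PROOF. The coefficients are bounded, so the triples $(X,X^m-R^m,B)$ are tight in the space of continuous paths. By continuity of the coefficients, every limit consists of a Brownian motion and two solutions from $x$ driven by it. These two solutions coincide. □

**3. Proof of Theorem 1.1.** Write
$$r=|X|,\qquad s=(1-r^2)^{1/2}\gamma(r),\qquad\Lambda_t=\int_0^t\frac{du}{|X_u|}.$$
Fix $r_1\in(\frac12,1)$ so that $2g(r)r^2-n(1-r^2)\gamma^2(r)$ is bounded below by a positive constant on $[r_1,1]$. Let $\mathcal O$ be either $\{r_1\le|x|\le1\}$ or a ball $\{|x|\le r_0\}$ with $r_0<1$.

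LEMMA 3.1. *Let $\tau$ be a bounded stopping time such that $X$ and $\widetilde X$ lie in $\mathcal O$ during $[0,\tau]$. Then $\Lambda_\tau<\infty$ a.s. If $0<\varepsilon\le1\le\kappa$ and*

$$|\gamma(r)-\gamma(r')|\le\varepsilon+\kappa|r-r'|\qquad\text{for all }r,r', \tag{3.1}$$

*then, with $C$ depending only on $\gamma,g,n$ and $\mathcal O$,*
$$\mathbb E\big[(\varepsilon+|\Delta X_\tau|)^{1/2}e^{-C\kappa\Lambda_\tau}\big]\le C\,\mathbb E(\varepsilon+|\Delta X_0|)^{1/2}.$$

PROOF. We apply Lemma 2.1 in each of the two cases.

*Case 1: $\mathcal O=\{r_1\le|x|\le1\}$.* Put $Y=1-r^2$ and $\theta=X/r$. Then
$$dY=-2rs\,\theta^*dB+\beta(Y)\,dt,\qquad d\theta=\frac sr(I-\theta\theta^*)\,dB-\frac{(n-1)s^2}{2r^2}\theta\,dt,$$
where $\beta=2gr^2-nY\gamma^2\asymp1$. Also $d\langle Y\rangle=2Ym(Y)\,dt$, where $m=2r^2\gamma^2\asymp1$. Since $\int1_{Y>0}Y^{-1}d\langle Y\rangle<\infty$, the local time of $Y$ at $0$ vanishes [Revuz and Yor (1999), Lemma IX.3.3]. Tanaka's formula then gives $\beta(0)\int1_{Y=0}\,dt=0$. Thus $Y>0$ at almost every time.

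Given a Borel function $\phi\asymp1$, define $f$ by $f(0)=0$ and
$$f'(y)=\int_0^y\frac{\phi(z)}{zm(z)}\exp\Big(-\int_z^y\frac{\beta(v)}{vm(v)}\,dv\Big)dz,\qquad y>0.$$
For $\phi=\beta$ the integral equals $1$, so in general $f'\asymp1$. Moreover $ymf''+\beta f'=\phi$ a.e., so $|yf''|\le C$. We set $f'(0)=1$. Then

$$df(Y)=-2rsf'(Y)\,\theta^*dB+\phi(Y)\,dt. \tag{3.2}$$

To see this, replace $\phi$ by $\phi1_{y>\delta}$, which makes $f'$ Lipschitz. Apply the Itô–Tanaka formula and let $\delta\to0$ by bounded convergence.

Let $H$ be the function $f$ for $\phi=1$. Let $G$ be the function $f$ for $\phi=p$, where $p=2r\gamma H'\asymp1$. Put
$$U=\Delta H(Y),\quad\xi=|\mathsf n(U)|,\quad N=|\Delta\sqrt Y|,\quad S=Y+\widetilde Y,\quad\varsigma=\sqrt Y\,p(Y).$$
Then $\mathsf d(U)=0$ and $\xi=|\Delta(\varsigma\theta)|\ge|\Delta\varsigma|$.

If $\psi$ is bounded and locally Lipschitz for $y>0$, with $|y\psi'|\le C$, then
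$$\min(Y,\widetilde Y)^{1/2}\,|\Delta\psi(Y)|\le CN,$$
by the inequality $\log t\le t-1$. This applies to $H'$, $1/H'$, $G'$ and their products with powers of $r$. Since $s=\varsigma/(2rH')$, we obtain

$$\begin{gathered}|\Delta s|\le C(\xi+N),\qquad|\mathsf d(\Delta\theta)|\le C(|\Delta s|+N+|\Delta\theta|),\\
\xi+|\mathsf n(\Delta G)|+|\mathsf n(\Delta\theta)|\le C(|\Delta s|+N+\sqrt S\,|\Delta\theta|).\end{gathered} \tag{3.3}$$

In particular,
$$\mathsf d(|\Delta\theta|^2)\le C(\xi^2+N^2+|\Delta\theta|^2).$$
The purpose of $G$ is to cancel the term $N^2$. If, say, $Y\ge\widetilde Y>0$, then $\sqrt Y\,\Delta p=\Delta\varsigma-\widetilde pN$ and $U/\sqrt Y\asymp N$. Hence $U\Delta p\le CN\xi-cN^2$. By (3.2), (3.3) and Young's inequality,
$$\mathsf d(U\Delta G)=U\Delta p+\langle\mathsf n(U),\mathsf n(\Delta G)\rangle\le-cN^2+C(\xi^2+|\Delta\theta|^2).$$
Note that $U\Delta G\asymp U^2\asymp|\Delta Y|^2$. So for a large constant $K$, the process
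$$\rho=(\varepsilon^2+|\Delta\theta|^2+KU\Delta G)^{1/2}\asymp\varepsilon+|\Delta X|$$
satisfies (2.1) and (2.2) with $k=C$.

Take $w=S/(1+\kappa S)$. This is a concave function of $S$ with derivative $(1+\kappa S)^{-2}$. Since $|\mathsf d(S)|\le C$ and $|\mathsf n(S)|^2\le CS$, (2.3) holds with $k=C$. By (3.1) and (3.3),
$$\xi\le C\big(N+\sqrt S(\kappa|U|+\rho)\big),$$
while $\sqrt SN\le|\Delta Y|\le C|U|$. Therefore
$$S\xi^2\le C(1+\kappa S)^2(U^2+w^2\rho^2),$$
which gives (2.4) with $k=C\kappa$. Finally, $\xi^2\le CS\le C\kappa w$. Lemma 2.1 applies, and $t\le\Lambda_t\le2t$.

*Case 2: $\mathcal O=\{|x|\le r_0\}$.* Here $s\asymp1$. Solve
$$\psi'(r)=r^{-n-1}\int_0^rt^{n+1}\frac{2g(t)}{s^2(t)}\big(t\psi'(t)+\psi(t)\big)\,dt,\qquad\psi(0)=1,$$
by successive approximation. Then $0\le\psi'\le Cr$ and $\psi'$ is Lipschitz. The map $\Phi(x)=\psi(|x|)x$ has a Lipschitz, symmetric Jacobian $J\ge I$, and the generator annihilates $\Phi$ a.e. By the Itô–Krylov formula for functions with bounded generalized second derivatives [Krylov (1980), Section 2.10], $\Xi=\Phi(X)$ satisfies $d\Xi=sJ\,dB$. Also $|\Delta\Xi|\asymp|\Delta X|$ and $|\Delta r|\le|\Delta|\Xi||$.

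Put
$$\rho=(\varepsilon^2+|\Delta\Xi|^2)^{1/2},\quad F=(|\Xi|^2+\kappa^{-2})^{1/2},\quad\zeta=\Xi/F,\quad U=\Delta F,\quad w=\frac1{\kappa F}.$$
Then
$$\mathsf n(F)=s(J\zeta)^*,\qquad\mathsf d(F)=\frac{s^2(|J|^2-|J\zeta|^2)}{2F}\asymp\frac1F,$$
since $|J|^2-|J\zeta|^2\ge n-1$. So $\mathbb E\int_0^\tau dt/F\le C$ for every $\kappa\ge1$. Letting $\kappa\to\infty$ shows that $\Lambda_\tau<\infty$.

Now assume (3.1). We have
$$|\Delta s|\le C(\varepsilon+\kappa|\Delta r|)\le C\kappa\rho,\qquad|\Delta\zeta|\le2\rho/F,\qquad|\Delta(1/F)|\le\kappa\rho/F.$$
It follows that
$$|\mathsf d(U)|\le C\kappa\rho/F,\qquad\mathsf n(U)=\Delta s\,(J\zeta)^*+O(\rho/F).$$
If $|\Xi|\ge1/\kappa$, then $|J\zeta|\ge\frac12$ and $|\Delta r|\le3|U|$. Otherwise $\kappa\le2/F$. In both situations,
$$|\Delta s|\le C(|\mathsf n(U)|+\rho/F),\qquad|\mathsf n(U)|\le C(\kappa|U|+\rho/F).$$
Take $k=C\kappa/F$, and recall that $1/F\le\kappa$. The first of these bounds gives (2.2), since $\mathsf d(\rho^2)\le C(|\Delta s|^2+\rho^2)$. The second gives (2.4). Condition (2.3) follows from $|\mathsf d(w)|\le C/(\kappa F^3)$ and $|\mathsf n(w)|^2\le Cw/(\kappa F^3)$. Finally, $\mathsf n(U)$ is bounded and $w\ge c/\kappa$. Lemma 2.1 applies, and $\int_0^\tau k\,dt\le C\kappa\Lambda_\tau$. □

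Now we prove Theorem 1.1. Rescale $\omega$ so that $|\gamma(r)-\gamma(r')|\le\omega(|r-r'|)$. Let $X_0=\widetilde X_0$ lie in the interior of $\mathcal O$ relative to $E$. Let $\tau$ be the first time either solution leaves that interior or $\Lambda$ reaches $1$. Then $0<\tau\le1$.

For a large constant $K$, put
$$\varepsilon_j=K^{-j},\qquad\kappa_j=1+\omega(\varepsilon_j^2)/\varepsilon_j^2,\qquad\mathcal J=\{j\ge1:\omega(\varepsilon_j^2)\le\varepsilon_j\}.$$
By concavity, (3.1) holds for $(\varepsilon_j,\kappa_j)$ when $j\in\mathcal J$. For the other $j$ we have $1/\kappa_j\le\varepsilon_j$. Since $\omega(v)/v$ is nonincreasing, the integral test gives

$$\sum_{j\in\mathcal J}\frac1{\kappa_j}=\infty\ \text{ in case (a)},\qquad\sum_{j\in\mathcal J}\frac j{\kappa_j}=\infty\ \text{ in case (b)}. \tag{3.4}$$

For $j\in\mathcal J$ we define *trials of level $j$*. They begin only before $\tau$.

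- In case (a) there is at most one. It begins when $|\Delta X|$ first hits $\varepsilon_j$ and ends when $|\Delta X|$ hits $\varepsilon_{j-1}$.
- In case (b) one begins whenever $|\Delta X|$ hits $\varepsilon_j$ and none of that level is in progress. It ends when $|\Delta X|$ hits $\varepsilon_{j-1}$ or $\varepsilon_{j+1}$.

Different trials do not overlap. Call a trial *slow* if it is unfinished at time $\tau$, or if $\Lambda$ increases by more than $1/\kappa_j$ during it. At most one trial is unfinished and $\Lambda_\tau\le1$, so

$$\sum_{\text{slow trials}}1/\kappa_j\le2. \tag{3.5}$$

Condition on the past at the beginning of a trial. By Lemma 3.1 and Markov's inequality, the probability $P_+$ that the trial is not slow and ends at $\varepsilon_{j-1}$ is at most $CK^{-1/2}$. Choose $K$ so that $P_+\le\frac18$. In case (a), the trial is then slow with probability $P_{\rm slow}\ge\frac78$.

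In case (b), $\log|x|$ is harmonic and the drift is Lipschitz. So, while $\Delta X\neq0$, the process $\log|\Delta X|$ is a local martingale plus a drift bounded by a constant $C_3$. Take $\log K\ge8C_3$. Stop the trial at its end, at $\tau$, or when $\Lambda$ has increased by $1/\kappa_j$, whichever is first. Optional stopping gives
$$-\tfrac18\le P_++P_{\rm slow}-(1-P_+-P_{\rm slow}),$$
so $P_{\rm slow}\ge\frac14$.

Let $\mathcal N_j$ be the number of trials of level $j$. In both cases (3.5) yields

$$\sum_{j\in\mathcal J}\mathbb E\mathcal N_j/\kappa_j\le8. \tag{3.6}$$

Suppose that, for some $i$, $|\Delta X|$ hits $\varepsilon_i$ before $\tau$ with probability $\pi>0$. Let $j\in\mathcal J$ with $j>i$. In case (a), $\mathbb E\mathcal N_j\ge\pi$.

In case (b), apply optional stopping to $\log(|\Delta X|/\varepsilon_{j+1})$ from the beginning of a trial of level $j$. It shows that $\varepsilon_i$ is hit before $\varepsilon_{j+1}$, and before $\tau$, with conditional probability at most $2/(j-i)$. On the event of probability $\pi$, this happens for at least one trial of level $j$. So $\mathbb E\mathcal N_j\ge\pi(j-i)/2$.

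In either case (3.4) contradicts (3.6). Hence $X=\widetilde X$ on $[0,\tau]$, and the theorem follows.

**4. Proof of Theorem 1.2.** Let $\iota=1$ if $n=2$ and $\iota=0$ otherwise. The numbers $k_m=2^m\omega(2^{-m})$ are nondecreasing, and the hypothesis gives $\sum m^\iota/k_m<\infty$. Let $n_j$ be the number of $m\ge1$ with $k_m<4^j$. Exchanging sums shows that $\sum_j4^{-j}n_j^{1+\iota}<\infty$. For $j\ge1$ put
$$m_j=n_j+10j^2,\qquad v_j=2^{-m_j},\qquad\ell_j=2\cdot4^jv_j .$$
Then $\omega(v_j)\ge4^jv_j$, $\ell_j\le4^{-j}$, $\ell_{j+1}$ divides $v_j/16$, and

$$\sum_j4^{-j}m_{j+1}^{1+\iota}<\infty. \tag{4.1}$$

Let $\varphi_j(y)=4^j\operatorname{dist}(y,v_j\mathbb Z)$ if $y\bmod\ell_j\in[0,\ell_j/2]$, and $\varphi_j(y)=0$ otherwise. This function is $4^j$-Lipschitz with values in $[0,\ell_j/4]$. Put $\varphi=\sum_j\varphi_j$. If $v_{j+1}<|v|\le v_j$, then
$$|\varphi(y+v)-\varphi(y)|\le\tfrac434^j|v|+\tfrac12\ell_{j+1}\le C\omega(|v|).$$
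So $\varphi$ has modulus $\omega$.

Let $G_j$ be the set of $y$ such that
$$y\bmod\ell_j\in[0,\ell_j/2],\qquad\operatorname{dist}(y,\tfrac12v_j\mathbb Z)\ge v_j/16,\qquad y\bmod\ell_{j+1}\in[\tfrac58\ell_{j+1},\tfrac78\ell_{j+1}].$$
It has period $\ell_j$ and density $3/32$. If $y\in G_j$, $v_{j+1}/16\le t\le v_j/16$ and $|v|\le t$, then

$$|\varphi(y+v)-\varphi(y)|\ge\tfrac234^j|v|-3t. \tag{4.2}$$

Indeed, $\varphi_j$ changes by exactly $4^j|v|$, and the earlier terms together by at most $4^j|v|/3$. The term $\varphi_{j+1}$ does not change if $|v|\le\ell_{j+1}/8$, and changes by at most $\ell_{j+1}/4\le2|v|$ otherwise. The later terms together change by at most $\ell_{j+2}/2\le t$.

Define $\gamma(r)=(1+\varphi(r^2))(1-r^2)^{-1/2}$ for $\frac14\le r^2\le\frac34$, and extend it continuously by constants. Then $\gamma>0$ has modulus $\omega$. In the annulus $\mathcal A=\{\frac14<|x|^2<\frac34\}$ the equation reads
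$$dX=s\,dB-X\,dt,\qquad s=1+\varphi(Y),\qquad Y=|X|^2 .$$

Suppose pathwise uniqueness holds. Let $X,\widetilde X$ start at distinct points $x,\widetilde x\in\mathcal A$. Let $\tau$ be the minimum of $1$ and their exit times from $\mathcal A$. Put $\rho=|\Delta X|$ and $\mu=\Delta s/\rho$. The constants below do not depend on $x,\widetilde x$.

Up to time $\tau$, the process $e^t\Delta X_t$ is an $n$-dimensional Brownian motion run with the clock $\int e^{2t}(\Delta s)^2dt$. It stays in the ball of radius $6$, and it never hits $0$. Brownian motion killed on leaving that ball spends expected time at most $Cm^\iota4^{-m}$ within distance $12\cdot2^{-m}$ of $0$. With $I_m=\{2^{-m-1}\le\rho\le2^{2-m}\}$, this gives

$$\mathbb E\int_0^\tau(1+\mu^2)1_{I_m}\,dt\le Cm^\iota. \tag{4.3}$$

Put $\zeta=\Delta X/\rho$ and $u=\Delta Y/\rho=\langle\zeta,X+\widetilde X\rangle$. Since
$$d\zeta=\mu(I-\zeta\zeta^*)\,dB-\tfrac{n-1}2\mu^2\zeta\,dt,$$
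we have

$$|\mathsf n(u)|^2=(s+\widetilde s)^2+\mu^2(|X+\widetilde X|^2-u^2). \tag{4.4}$$

Each of the processes $F=u$, $Y$, $\log\rho$ satisfies $|\mathsf n(F)|^2+|\mathsf d(F)|\le C(1+\mu^2)$.

Let $\chi_m=\chi(2^m\rho)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[1,2]$ and is supported in $[\frac12,4]$. Suppose $f'$ is Lipschitz and $|f|+|f'|\le6$ on $[-2,2]$. Itô's formula for $\chi_mf(F)$ and (4.3) give

$$\Big|\mathbb E\int_0^\tau\chi_mf''(F)|\mathsf n(F)|^2dt\Big|\le Cm^\iota,\qquad F=u\text{ or }Y. \tag{4.5}$$

Let $m_j+7\le m<m_{j+1}+7$. First take $F=Y$, and let $f$ be periodic with $f(0)=0$ and $f''=4^j(\frac3{32}-1_{G_j})$. This is allowed because $4^j\ell_j\le1$. Since $|\mathsf n(Y)|\asymp1$, (4.5) gives

$$4^j\,\mathbb E\int_0^\tau\chi_m\,dt\le Cm^\iota+C4^j\,\mathbb E\int_0^\tau\chi_m1_{G_j}(Y)\,dt. \tag{4.6}$$

Next take $F=u$, with $f(0)=0$ and $f'(u)=\arctan(4^ju)$. On $I_m\cap\{Y\in G_j\}$, (4.2) with $t=2^{3-m}$ gives $|\mu|\ge\frac234^j|u|-48$. Hence on this set
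$$4^j\le Cf''(u)(1+\mu^2)\le C\big(f''(u)|\mathsf n(u)|^2+1+\mu^2\big).$$
For the last step, use (4.4) and $|X+\widetilde X|^2\ge\frac12$ when $|u|\le\frac12$, and use $f''(u)\le1$ otherwise. So by (4.3) and (4.5), the right-hand side of (4.6) is at most $Cm^\iota$. Summing over $m$ and using (4.1), we find

$$\lim_{\varepsilon\to0}\ \sup_{x\ne\widetilde x}\ \mathbb E\int_0^\tau1_{\rho\le\varepsilon}\,dt=0. \tag{4.7}$$

Now fix $x$ and $\varepsilon$, and let $\widetilde x\to x$. By Lemma 2.2, the lower limit of the expectation in (4.7) is at least $\mathbb E(1\wedge\tau_{\mathcal A})$, where $\tau_{\mathcal A}$ is the exit time of $X$ from $\mathcal A$. This number is positive and independent of $\varepsilon$, a contradiction.

**5. Proof of Theorem 1.3.** By the discussion in Section 2, only uniqueness needs proof. Changing $h$ away from $\partial D$ and absorbing the change in $\sigma$, we may assume that $h$, $\nabla h$ and $D^2h$ are Lipschitz on $\overline D$. We have $h\asymp d$, where $d(x)=\operatorname{dist}(x,\partial D)$. Let
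$$L=\tfrac12h\operatorname{tr}(aD^2)+\langle b,\nabla\rangle .$$

We use two classes of functions. Let $\mathcal K$ consist of the $f$ on $\overline D$ with
$$|f(x)-f(y)|\le C|x-y|\,\big(h(x)+h(y)+|x-y|\big)^{\alpha-1}.$$
It contains the Lipschitz functions, is closed under sums and products, and lies in $C^\alpha(\overline D)$.

Suppose $f$ is locally Lipschitz in $D$ with $|\nabla f|\le Ch^{\alpha-1}$. Then $f\in\mathcal K$ if either $f\in C^\alpha(\overline D)$ or $|f|\le Ch^\alpha$. To check this, let $d(x)\ge d(y)$. If $|x-y|\le d(x)/2$, integrate along the segment. If not, use $h(x)+h(y)\le C|x-y|$.

Let $\mathcal U$ consist of the $u\in C^2(D)$ with $|D^iu|\le Ch^{1+\alpha-i}$ for $i=0,1,2$. We extend $u$, $\nabla u$, $u/h$ and $Lu$ by $0$ to $\partial D$. The argument just given shows that $\nabla u$ and $u/h$ belong to $\mathcal K$, and that

$$|u(x)-u(y)|\le C|x-y|\,\big(h(x)+h(y)+|x-y|\big)^\alpha. \tag{5.1}$$

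Itô's formula holds for $u(X)$, even if $X$ visits $\partial D$. Indeed, let $\chi$ be smooth, zero near $0$ and equal to $1$ on $[1,\infty)$. Replacing $u$ by $u\chi(h/\delta)$ changes $u$, $\nabla u$ and $Lu$ by $O(\delta^\alpha)$, uniformly.

LEMMA 5.1. *For each $f\in C^\alpha(\overline D)$ there is $u\in\mathcal U$ such that $f+Lu\in\mathcal K$.*

PROOF. If $\alpha=1$, take $u=0$. Otherwise let $K$ be the Hölder constant of $f$, and put
$$f_1(x)=\min_{z\in\partial D}\big(f(z)+K|x-z|^\alpha\big).$$
Then $f_1\in C^\alpha(\overline D)$, $f_1=f$ on $\partial D$ and $|\nabla f_1|\le Kd^{\alpha-1}$. Thus $f_1\in\mathcal K$, and $f_2=f-f_1\in C^\alpha(\overline D)$ satisfies $|f_2|\le Ch^\alpha$.

Since $Lh^{1+\alpha}\le Ch^\alpha$, there is $\lambda>0$ with $(L-\lambda/h)h^{1+\alpha}\le-h^\alpha$. Solve

$$Lu-\lambda u/h=-f_2 \tag{5.2}$$

with zero boundary values on smooth sets increasing to $D$ [Gilbarg and Trudinger (1983), Theorem 6.14]. The maximum principle bounds all these solutions by $Ch^{1+\alpha}$ in absolute value. By the interior Schauder estimates, a subsequence converges to a solution of (5.2) in $D$ with the same bound.

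Fix $x\in D$, write $d=d(x)$, and let $v(z)=d^{-1-\alpha}u(x+dz)$ for $|z|<\frac12$. Then
$$\frac h{2d}\operatorname{tr}(aD^2v)+\langle b,\nabla v\rangle-\frac{\lambda d}hv=-d^{-\alpha}f_2 .$$
The ellipticity constant, the supremum of $|v|$, and the $C^\alpha$ norms of the coefficients and the right-hand side are controlled independently of $x$. The Schauder estimates bound $\nabla v(0)$ and $D^2v(0)$, so $u\in\mathcal U$. Finally, $f+Lu=f_1+\lambda u/h\in\mathcal K$. □

Pathwise uniqueness holds for equations with bounded measurable drift and a bounded, Lipschitz, uniformly nondegenerate diffusion matrix [Veretennikov (1981)]. By localization, $T>0$ if $X_0\in D$. So assume $X_0=\widetilde X_0\in\partial D$.

Apply Lemma 5.1 to $Lh$ and to the components of $b$. We obtain
$$H=h+u_0,\qquad\Phi(x)=x+(u_1(x),\dots,u_n(x)),$$
with $u_i\in\mathcal U$, such that
$$LH,\quad L\Phi,\quad H/h,\quad\sigma^*\nabla H,\quad(\nabla\Phi)\sigma$$
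all have entries in $\mathcal K$. Let $\tau_0>0$ be the first time one of $h(X)$, $h(\widetilde X)$, $|\Delta X|$ reaches a small constant $\eta<\frac12$. By (5.1) and the definition of $\mathcal U$, we may choose $\eta$ so that, up to $\tau_0$,
$$|\Delta\Phi|\asymp|\Delta X|,\qquad H/h\ge\tfrac12,\qquad|\sigma^*\nabla H|\ge c .$$
For $0<\varepsilon\le\frac12$ put
$$I_t=\int_0^{t\wedge\tau_0}(h(X_s)+\varepsilon)^{\alpha-1}ds .$$

LEMMA 5.2. *If $\eta$ is small enough, then $\mathbb EI_t\le Ct^\alpha\log(1/\varepsilon)$ for $t\le1$, with $C$ independent of $\varepsilon$.*

PROOF. We may assume $\alpha<1$. Let $q=\langle a\nabla h,\nabla h\rangle$. Near $\partial D$, the function $2Lh/q$ is $\alpha$-Hölder, and its boundary values are $\nu\ge1-\alpha$. So for some $K$ and small $\eta$,
$$2Lh/q\ge1-\alpha-\alpha Kh^\alpha\qquad\text{on }\{h\le\eta\}.$$
Define $f$ by $f(0)=0$ and
$$f'(y)=(y+\varepsilon)^{\alpha-1}\ell(y)e^{Ky^\alpha},\qquad\ell(y)=1+\log(1+y/\varepsilon).$$
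Itô's formula applies to $f(h)$, because $f(h)-f'(0)h\in\mathcal U$. On $\{h\le\eta\}$,
$$Lf(h)\ge\frac q2f'(h)\Big[\frac{(1-\alpha)\varepsilon}{h+\varepsilon}+\frac h{(h+\varepsilon)\ell(h)}\Big]\ge c\,(h+\varepsilon)^{\alpha-1}.$$
Also $f(y)\le Cy^\alpha\log(1/\varepsilon)$ for $y\le1$, and $\mathbb Eh(X_{t\wedge\tau_0})\le Ct$. The result follows from Jensen's inequality. □

We now check the hypotheses of Lemma 2.1 up to time $\tau_0$. Put
$$\rho=(\varepsilon^2+|\Delta\Phi|^2)^{1/2},\qquad U=\Delta H,\qquad\xi=|\mathsf n(U)|,\qquad N=|\Delta\sqrt h|,$$
$$S=h(X)+h(\widetilde X),\qquad\kappa=(S+\varepsilon)^{\alpha-1},\qquad w=S\kappa\le1,\qquad k=C\kappa .$$
The function $t\mapsto t(S+t)^{\alpha-1}$ is increasing, so
$$|\Delta f|\le C\kappa\rho\qquad\text{for }f\in\mathcal K .$$
Since $H$ is Lipschitz and $LH\in\mathcal K$, (2.1) holds.

The noise coefficients of $H(X)$ and $\Phi(X)$ are $\sqrt h$ times functions in $\mathcal K$. For $H$, that function is bounded away from $0$. Hence

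$$\xi+|\mathsf n(\Delta\Phi)|\le C(N+\sqrt S\,\kappa\rho),\qquad N\le C(\xi+\sqrt S\,\kappa\rho). \tag{5.3}$$

Together with $L\Phi\in\mathcal K$ and $S\kappa\le1$, this gives (2.2).

As a function of $S$, $w$ is concave with derivative in $[0,\kappa]$. Since $|\mathsf d(S)|\le C$ and $|\mathsf n(S)|^2\le CS$, we get (2.3).

Writing $H=h\cdot(H/h)$, we find
$$\sqrt SN\le|\Delta h|\le C(|U|+w\rho).$$
So (5.3) gives $S\xi^2\le C(U^2+w^2\rho^2)$, and multiplying by $\kappa$ gives (2.4). Finally, $\xi^2\le CS\le Cw$.

Apply Lemma 2.1, stopping at $t\wedge\tau_0$ or when $|\Delta X|$ reaches $\delta>0$. Since $\rho_0=\varepsilon$ and $\kappa\le(h(X)+\varepsilon)^{\alpha-1}$,
$$\begin{aligned}
\mathbb P\Big(\sup_{s\le t\wedge\tau_0}|\Delta X_s|\ge\delta\Big)&\le C\delta^{-1/2}\varepsilon^{1/4}+\mathbb P\big(CI_t>\tfrac14\log(1/\varepsilon)\big)\\
&\le C\delta^{-1/2}\varepsilon^{1/4}+Ct^\alpha
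\end{aligned}$$
by Lemma 5.2. Let $\varepsilon\to0$, then $\delta\to0$, then $t\to0$. This gives $\mathbb P(T=0)=0$, and the proof is complete.

**6. Proof of Theorem 1.4.** Here $h=1-|x|^2$ and $L=\frac12h\operatorname{tr}D^2-g\langle x,\nabla\rangle$. The classes $\mathcal K$ and $\mathcal U$ refer to the ball. Since $\nu<1-\alpha$, we can fix $\beta$ with
$$\alpha<\beta<\min(2\alpha,1-\nu).$$
Put $p=1-\nu-\beta\in(0,1)$ and $\vartheta=\beta/\alpha\in(1,2)$.

We first construct $g$. For $j\ge1$, let $r_j=2^{-j}$, and let $Q_j$ be a maximal $r_j$-separated subset of $\{|x|=1-r_j\}$. Let $\phi$ be smooth, supported in $\{|z|<\frac18\}$ and equal to $\frac12|z|^2$ for $|z|\le\frac1{10}$. For small $\eta>0$, put
$$v(x)=\eta\sum_{j\ge1}\sum_{q\in Q_j}r_j^{1+\alpha}\phi\Big(\frac{x-q}{r_j}\Big),\qquad g=\frac{4\nu-h\operatorname{tr}D^2v}{4-2\langle x,\nabla v\rangle}.$$
The summands have disjoint supports, so $|D^iv|\le C\eta h^{1+\alpha-i}$ for $i\le3$. It follows that
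$$|g-\nu|\le C\eta h^\alpha,\qquad|\nabla g|\le C\eta h^{\alpha-1}.$$
Thus $g$, extended by $\nu$ to $\partial E$, has the stated regularity, and $\|g-\nu\|_{C^\alpha}\le C\eta$. We take $\eta$ so small that $\nu/2\le g\le1$.

The definition of $g$ says that $Lv=2(\nu-g)$. So $H=h+v$ and $\Phi=(1-\frac12v)x$ satisfy
$$LH=2\nu-(2g+n)h,\qquad L\Phi=-\nu x+\tfrac12(gvx-h\nabla v).$$
Both right-hand sides are Lipschitz. The entries of $\nabla H$ and $J=\nabla\Phi$ lie in $\mathcal K$, and $|J-I|\le C\eta$.

Let $X,\widetilde X$ be solutions of (1.3), considered while they are distinct. Put
$$\rho=|\Delta\Phi|,\qquad U=\Delta H,\qquad u=U/\rho,\qquad\mu=\Delta\sqrt h/\rho,\qquad\lambda=h(X)+\rho,$$
$$\mathcal E_0=1+\lambda^{2\alpha-1},\qquad\mathcal E=\mu^2+\mathcal E_0 .$$
For small $\eta$ we have $\frac12|\Delta X|\le\rho\le2|\Delta X|$. Also $|u|\le C$ and $\mathcal E\le C/\lambda$. The drifts of $\Delta\Phi$ and $U$ are $O(\rho)$, and

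$$\frac{\mathsf n(\Delta\Phi)}\rho=\mu J+O(\lambda^{\alpha-1/2}),\qquad\frac{\mathsf n(U)^*}\rho=\mu\nabla H+\widetilde h^{1/2}\frac{\Delta(\nabla H)}\rho. \tag{6.1}$$

The last term is also $O(\lambda^{\alpha-1/2})$. Consequently,

$$|\mathsf n(F)|^2+|\mathsf d(F)|\le C\mathcal E\qquad\text{for }F=u\text{ and }F=\log\rho. \tag{6.2}$$

Let $\Sigma=\mathsf n(\Delta\Phi)/\rho$ and $\zeta=\Delta\Phi/\rho$. The second-order part of $\mathsf d(\rho^p)$ is
$$\tfrac p2\rho^p\big(|\Sigma|^2-(2-p)|\Sigma^*\zeta|^2\big).$$
For $\Sigma=\mu I$, the bracket equals $(n-2+p)\mu^2$. So (6.1) shows that, for all small $\eta$,

$$\mathsf d(\rho^p)\ge\rho^p(c\mu^2-C\mathcal E_0). \tag{6.3}$$

Fix such an $\eta$. From now on constants may depend on it. Let
$$\mathcal G_j=\{\rho\le r_j/40\text{ and }|X-q|\le r_j/20\text{ for some }q\in Q_j\}.$$
These events are disjoint. The first lemma shows that the solutions are pushed apart on $\mathcal G_j$.

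LEMMA 6.1. *For large constants $K$ and $j_0$, the process $V_1=\rho^p(K+|u|^\vartheta)$ satisfies*
$$\mathsf d(V_1)\ge\rho^p\Big(\mu^2+c\sum_{j\ge j_0}r_j^{\beta-1}1_{\mathcal G_j}-C\mathcal E_0\Big).$$

PROOF. We have $\mathsf n(u)=\mathsf n(U)/\rho-u\,\mathsf n(\log\rho)$. The Itô–Tanaka formula and (6.2) give

$$\mathsf d(\rho^p|u|^\vartheta)\ge\rho^p(c\,\Gamma-C\mathcal E),\qquad\Gamma=1_{u\ne0}|u|^{\vartheta-2}\,\frac{|\mathsf n(U)|^2}{\rho^2}. \tag{6.4}$$

By (6.3), it suffices to prove that $\Gamma+\mu^2\ge cr^{\beta-1}$ on $\mathcal G_j$, where $r=r_j$ is small.

On $\mathcal G_j$, both solutions lie within $r/10$ of $q$, where $H$ is quadratic. Put $z=\Delta X/\rho$ and $t=\Delta h/\rho$. Then $h\asymp\widetilde h\asymp r$, $\frac12\le|z|\le2$, and
$$\Delta(\nabla H)/\rho=(\eta r^{\alpha-1}-2)z,\qquad\mu^2\asymp t^2/r,\qquad u=t+O(r^\alpha),$$
$$\nabla H=-2X+O(r^\alpha),\qquad\langle z,\nabla H\rangle=t+O(r^\alpha).$$
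If $|t|>\frac14$, then $\mu^2\ge c/r$, which is enough.

If $|t|\le\frac14$ and $r$ is small, the cosine of the angle between $z$ and $\nabla H$ is at most $\frac12$ in absolute value. So the two terms of $\mathsf n(U)$ in (6.1) cannot cancel, and
$$|\mathsf n(U)|^2/\rho^2\ge c(t^2+r^{2\alpha})/r .$$
In particular, $u\ne0$ at almost every such time, because $\mathsf n(U)=0$ a.e. on $\{U=0\}$. Since $u^2\le C(t^2+r^{2\alpha})$ and $\vartheta<2$,
$$\Gamma\ge c(t^2+r^{2\alpha})^{\vartheta/2}/r\ge cr^{\beta-1}.\qquad\square$$

Next we spread this gain over all configurations with a barrier of Hopf type. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[0,\frac1{80}]$ and $0$ on $[\frac1{40},\infty)$.

LEMMA 6.2. *There is a function $V_3$ of $(X,\widetilde X)$ such that $V_3\asymp\rho^p$ and*
$$\mathsf d(V_3)\ge c\rho^p\lambda^{\beta-1}-C\rho^p .$$

PROOF. For $q\in Q_j$ write $r=r_j$, $z=(x-q)/r$ and $f=(9-|z|^2)_+$. Let $\psi_q=f^M$, where $M\ge3$. Since $\langle x,z\rangle\ge1-h/r$,
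$$L\psi_q\ge\frac{Mf^{M-2}}r\Big[\frac hr\big(2(M-1)|z|^2-(n+2g)f\big)+2gf\Big].$$
Choose $M$ so large that the first term in the square brackets is nonnegative for $|z|\ge\frac1{20}$. Then
$$L\psi_q\ge\big(c\psi_q-C1_{|z|\le1/20}\big)/r .$$

Put $\Psi_j=\sum_{q\in Q_j}\psi_q$. The supports have bounded overlap, so $\Psi_j\le C$ and $|\nabla\Psi_j|\le C/r_j$. Also $\Psi_j=0$ where $h\ge8r_j$. By maximality of $Q_j$, $\Psi_j\ge1$ where $h\le r_j$. Define
$$V_2=\sum_{j\ge j_0}r_j^\beta\,\rho^p\chi(\rho/r_j)\,\Psi_j(X).$$
Only terms with $r_j\ge\lambda/9$ contribute, and $0\le V_2\le C\rho^p$.

We apply the product rule. By (6.2), the drifts of the factors $\rho^p\chi(\rho/r_j)$ contribute $O(\rho^p\mathcal E)$. The covariation terms are bounded by
$$C\rho^p\mathcal E^{1/2}\lambda^{1/2}\sum_{r_j\ge\lambda/9}r_j^{\beta-1}\le C\rho^p\mathcal E^{1/2}\lambda^{\beta-1/2}\le C\rho^p\mathcal E,$$
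since $\alpha<\beta<1$. The terms containing $L\Psi_j$ sum to at least
$$\rho^p\sum_{j\ge j_0}r_j^{\beta-1}\big(c\chi(\rho/r_j)\Psi_j-C1_{\mathcal G_j}\big).$$
If $\lambda$ is small, some $j\ge j_0$ has $80\lambda\le r_j<160\lambda$, and for this $j$ we have $\chi(\rho/r_j)\Psi_j\ge1$. If $\lambda$ is not small, then $\lambda^{\beta-1}\le C\mathcal E$. Therefore
$$\mathsf d(V_2)\ge\rho^p\Big(c\lambda^{\beta-1}-C\sum_{j\ge j_0}r_j^{\beta-1}1_{\mathcal G_j}-C\mathcal E\Big).$$
By Lemma 6.1, for large $K'$ the process $V_3=K'V_1+V_2$ has drift at least $\rho^p(c\lambda^{\beta-1}-C\mathcal E_0)$. Since $\beta<2\alpha$, the term $\lambda^{2\alpha-1}$ in $\mathcal E_0$ can be absorbed. □

LEMMA 6.3. *There are continuous functions $f$ on $[0,1]$ and $V$ on $\{(x,\widetilde x)\in E^2:x\ne\widetilde x\}$ such that $f(y)\asymp y^{1-\nu}$, $V\asymp|x-\widetilde x|^p$, and*
$$\Theta=V(X,\widetilde X)-f(h(X))$$
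*is an Itô process with $\mathsf d(\Theta)\ge-C|\Delta X|^p$ while $X\neq\widetilde X$.*

PROOF. Let $f(y)=\int_0^yt^{-\nu}\exp(-K_0t^\alpha)\,dt$. For large $K_0$, in the open ball,
$$Lf(h)=f'(h)\big[2|x|^2(g-\nu-K_0\alpha h^\alpha)-nh\big]\le0 .$$
Put $G=f(h)(1-\chi(h/\rho))$. It vanishes for $h\le\rho/80$ and equals $f(h)$ for $h\ge\rho/40$.

In between, as a function of $(h,\rho)$, it has first derivatives $O(\rho^{-\nu})$ and second derivatives $O(\rho^{-1-\nu})$. In that region $h$ and $\rho$ have bounded drifts and noise coefficients $O(\rho^{1/2})$, by (6.2) and $\mathcal E\le C/\lambda$. Hence
$$\mathsf d(G)\le C\rho^{-\nu}1_{h\le\rho}\le C\rho^p\lambda^{\beta-1},$$
because $p+\beta-1=-\nu$.

Take $V=K''V_3+f(h)\chi(h/\rho)$ with $K''$ large. Then $\Theta=K''V_3-G$, so the drift bound follows from Lemma 6.2. Also $0\le f(h)\chi(h/\rho)\le C\rho^{1-\nu}\le C\rho^p$, so $V\asymp\rho^p$. □

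Now we prove Theorem 1.4. Suppose pathwise uniqueness holds, and let $X$ be the solution starting at a point of $\partial E$. Since $V\asymp|x-\widetilde x|^p$, there is $\kappa\in(0,1)$ such that, for all $\delta\in(0,1)$, the values of $V$ at distance $\delta$ exceed its values at distance $\kappa\delta$ by at least $c\delta^p$.

Define $X^\delta$ as follows. It starts at $(1-\delta)X_0$ and solves (1.3) with the same Brownian motion as $X$. Each time $|X-X^\delta|$ falls to $\kappa\delta$, it jumps to $X-\delta X/|X|$ and resumes solving (1.3). If $X=0$ at that time, we use a fixed unit vector in place of $X/|X|$. Each jump has size at most $2\delta$ and increases
$$\Theta=V(X,X^\delta)-f(h(X))$$
by at least $c\delta^p$. Also $\Theta_0\ge0$.

Let $T_m$ be the time of the $m$th jump, and let $\mathcal N_t$ be the number of jumps in $[0,t]$. The process $\Theta$ is bounded. So Lemma 6.3 gives, for $t\le1$,

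$$c\delta^p\,\mathbb E(\mathcal N_t\wedge m)+\mathbb Ef(h(X_{t\wedge T_m}))\le C\,\mathbb E\sup_{s\le t\wedge T_m}|X_s-X^\delta_s|^p. \tag{6.5}$$

The right-hand side is at most $C$. Hence $\mathbb E\mathcal N_1\le C\delta^{-p}$, and in particular the jumps do not accumulate. The initial displacement and the jumps up to time $1$ have total expected size at most $\delta+C\delta^{1-p}$, which tends to $0$. By Lemma 2.2, $\sup_{s\le1}|X_s-X^\delta_s|\to0$ in probability.

Let $m\to\infty$ and then $\delta\to0$ in (6.5). We get $\mathbb Ef(h(X_t))=0$ for all $t\le1$, so $X$ remains on $\partial E$. But then Itô's formula gives $dh(X)=2\nu\,dt$, which is impossible. Thus pathwise uniqueness fails.

**7. Open questions.**

1. Does Theorem 1.1(b) hold for every Borel $g$ lying between positive constants? For such $g$ in the plane, we have proved uniqueness only under condition (a).
2. For a drift with a general modulus $\omega$, is the right condition in Theorem 1.3 an integral test on $\omega$ and $\nu$? Theorems 1.3 and 1.4 settle the Hölder scale, including the endpoint.
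3. The failure in Theorem 1.4 is pathwise and comes from a carefully placed perturbation. Does it occur for a generic $C^\alpha$ drift with $\nu<1-\alpha$?
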